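\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,fullpage,array}
\usepackage{hyperref}
\hypersetup{colorlinks=true, linkcolor=blue, citecolor=magenta, urlcolor=magenta}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{repforest}{Theorem \ref{thm:forest}}
\newtheorem*{reppan}{Theorem \ref{thm:pan}}
\newtheorem*{reppaving}{Theorem \ref{thm:paving}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\defterm}[1]{\emph{\textbf{#1}}}
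\DeclareMathOperator{\ehr}{\mathsf{ehr}}
\DeclareMathOperator{\Pan}{\mathsf{Pan}}
\DeclareMathOperator{\CF}{\mathsf{CF}}
\DeclareMathOperator{\wt}{\mathsf{wt}}
\DeclareMathOperator{\Rel}{Rel}
\DeclareMathOperator{\rk}{rk}

\title[Short proofs for chain forests and Ehrhart bounds]{Short Proofs of the Chain Forest Formula and the Ehrhart Bounds for Panhandle and Paving Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Deligeorgaki, McGinnis, and Vindas-Mel\'endez proved a formula, conjectured by Hanely et al., that counts naturally ordered chain forests. From this formula and a variant of it, they deduced that panhandle matroids are Ehrhart positive and that the Ehrhart coefficients of a paving matroid are at most those of the uniform matroid. We give short, self-contained proofs of all these results. The formula comes from rotating the labels of a forest once. This yields the recurrence for divided differences, and hence a finer count in which all block sizes are prescribed. The two Ehrhart bounds come from one identity for Bernstein polynomials, which expresses the relevant lattice-point count with no negative terms.
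\end{abstract}

\maketitle

\section{Introduction}

Every matroid determines a lattice polytope, and the lattice points in the dilates of that polytope are counted by a polynomial. The usual formulas for these polynomials are alternating sums, which makes inequalities for their coefficients hard to see. This paper gives simple proofs of two such inequalities, and of the enumerative identity through which they were first reached.

Let $M$ be a matroid of rank $r$ on $[n]=\{1,\dots,n\}$. Its \defterm{matroid polytope} $\Po_M\subset\R^n$ has the indicator vectors of the bases of $M$ as its vertices. For the \defterm{uniform matroid} $U_{r,n}$ this is the \defterm{hypersimplex}
\[
\Delta_{r,n}=\{\bx\in[0,1]^n:\ x_1+\cdots+x_n=r\}.
\]
For $1\le r\le s<n$, the bases of the \defterm{panhandle matroid} $\Pan_{r,s,n}$ are the $r$-subsets of $[n]$ with at most one element outside $[s]$. In particular, $\Pan_{r,n-1,n}=U_{r,n}$. We call $M$ \defterm{paving} when it has no circuit with fewer than $r$ elements. Other matroid terminology follows \cite{Oxley}.

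By a theorem of Ehrhart \cite{Ehrhart}, the count $|t\Po_M\cap\Z^n|$ for positive integers $t$ is given by a polynomial of degree $\dim\Po_M$, the \defterm{Ehrhart polynomial} $\ehr_M(t)$. We write $f\preceq g$ when the polynomial $g-f$ has no negative coefficient, and we call $M$ \defterm{Ehrhart positive} when $0\preceq\ehr_M$.

De Loera, Haws, and K\"oppe \cite{DHK} conjectured that all matroids are Ehrhart positive. Ferroni proved this for uniform and minimal matroids \cite{FerroniUniform,FerroniMinimal} and then found paving counterexamples \cite{FerroniCounter}. Hanely et al.\ \cite{Hanely} showed that the polytope of a paving matroid is obtained by cutting panhandle polytopes off a hypersimplex. They reduced the Ehrhart positivity of panhandle matroids to the identity below, which Deligeorgaki, McGinnis, and Vindas-Mel\'endez proved in \cite{DMV}. The notation is explained in Section~\ref{sec:objects}.

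\begin{theorem}[Conjecture 6.9 in \cite{Hanely}, proved in \cite{DMV}]\label{thm:forest}
For all integers $q\ge0$, $1\le m\le k\le s$, and $0\le\ell\le s-1$,
\[
|\CF(q,s,k,\ell,m)|=\sum_{i=0}^q(-1)^i\binom{s}{i}\Pi^{s-\ell-m}_{-i+1,s-1-\ell-i}\,\Pi^{\ell-(k-m)}_{s-\ell-i,s-1-i}\binom{k-1+q-i}{k-1}.
\]
\end{theorem}

From this identity and a companion to it (Theorem~\ref{thm:companion} below), they obtained the next two theorems. The second is the paving case of an upper bound conjectured by Ferroni \cite[Conjecture 1.5]{FerroniMinimal}.

\begin{theorem}[Theorem 1.3 in \cite{DMV}]\label{thm:pan}
For $1\le r\le s<n$, the matroid $\Pan_{r,s,n}$ is Ehrhart positive. Indeed, the coefficients of $1,t,\dots,t^{n-1}$ in its Ehrhart polynomial are strictly positive.
\end{theorem}

\begin{theorem}[Theorem 1.4 in \cite{DMV}]\label{thm:paving}
Every paving matroid $M$ of rank $r$ on $[n]$ satisfies $\ehr_M(t)\preceq\ehr_{U_{r,n}}(t)$.
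\end{theorem}

The proof of Theorem~\ref{thm:forest} in \cite{DMV}, the only earlier one we know of, reads each summand as a signed count of forests carrying values and a distinguished subset. It transforms these objects by an iterative algorithm, determines the inverse and the image of that algorithm, and then cancels terms in pairs. One step of the algorithm is a cyclic relabeling. We observe that once the block sizes are fixed, a single cyclic relabeling of the original forests is enough. It gives a two-term recurrence whose solution is a divided difference, so none of the auxiliary objects is needed.

Theorem~\ref{thm:pan} has since been generalized. Ferroni, Morales, and Panova \cite{FMP} proved Ehrhart positivity for lattice-path matroids. They subdivide the polytope into snake polytopes, regroup an alternating sum over Delannoy paths, and apply their positivity theorem for order polynomials of fences \cite{FMPskew}. Li and Shao treated series-parallel extensions of multi-path matroids using weighted counts and beta integrals \cite{LiShaoSP}, and then all integral polypositroids using inclusion-exclusion, integral operators, and divided differences \cite{LiShao}.

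Our proofs of Theorems~\ref{thm:pan} and~\ref{thm:paving} count lattice points one coordinate at a time. In a basis of piecewise Bernstein polynomials, adding a coordinate is an operator $L_0+tL_1$, where $L_0$ and $L_1$ are independent of $t$ and preserve nonnegative functions. Both theorems follow in a few lines. The closest precedent is the work of Huang \cite{Huang} on Kahane's permutation statistic for fences \cite{Kahane}, and the idea of using the Bernstein basis to pass between a discrete and a continuous recurrence should be credited to that paper. Splitting partial sums into integer and fractional parts goes back to Stanley \cite{Stanley}. What we add is a single operator on the real line that counts the lattice points directly, with no snake subdivision, order polynomial, or inclusion-exclusion. Apart from basic matroid theory, the only results we quote in proving the three theorems are Ehrhart's theorem and Edmonds' inequalities \eqref{eq:edmonds}.

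Here is an outline of the remaining sections.
\begin{itemize}
\item Section~\ref{sec:objects} collects the definitions and their immediate consequences.
\item Section~\ref{sec:rotation} counts chain forests with prescribed block sizes and deduces Theorem~\ref{thm:forest}.
\item Section~\ref{sec:panhandle} introduces the operator and proves Theorem~\ref{thm:pan}. It is independent of Section~\ref{sec:rotation}.
\item Section~\ref{sec:paving} proves Theorem~\ref{thm:paving}. It also recovers the two further results of \cite{DMV}, on relaxations and on the companion identity.
\end{itemize}

\section{Toward the proofs: Cut sets, caps, and Bernstein functions}\label{sec:objects}

Table~\ref{tab:notation} lists the main symbols defined in this section.

\begin{table}[!ht]
\centering
\caption{Notation}\label{tab:notation}
\begin{tabular}{|m{6em}|m{31em}|}
\hline
\textbf{Symbol} & \textbf{Meaning}\\ \hline
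$W_S(z)$ & weight enumerator of the naturally ordered chain forests with cut set $S$\\ \hline
$D_S(z)$ & divided difference of $i\mapsto z^i$ at the points of $S$, up to sign\\ \hline
$K_H$ & the part of $\Delta_{r,n}$ where $\sum_{i\in H}x_i>r-1$\\ \hline
$N_{r,s,n}(t)$ & number of lattice points in $tK_H$ when $|H|=s$\\ \hline
$\beta_y$ & Bernstein function recording the integer $y$\\ \hline
\end{tabular}
\end{table}

\subsection{Chain forests and their cut sets}

\begin{definition}
An \defterm{ordered chain forest} $\F=\sB_1\cdots\sB_k$ of $[s]$ is a permutation of $[s]$, written as a word and cut into $k$ nonempty consecutive \defterm{blocks}.
\begin{enumerate}
\item The first entry of a block is its \defterm{leader}. We call $\F$ \defterm{naturally ordered} when its leaders increase from left to right.
\item The \defterm{weight} $\wt(\sB)$ of a block counts its entries that are smaller than its leader, and $\wt(\F)=\sum_j\wt(\sB_j)$.
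\item We write $\gamma(\F,\ell)$ for the number of $j\in[k]$ with $|\sB_1|+\cdots+|\sB_j|>\ell$.
\item The set $\CF(q,s,k,\ell,m)$ consists of the naturally ordered chain forests $\F$ of $[s]$ that have $k$ blocks and satisfy $\wt(\F)=q$ and $\gamma(\F,\ell)=m$.
\end{enumerate}
\end{definition}

The symbol $\Pi^d_{a,b}$ denotes the elementary symmetric polynomial of degree $d$ evaluated at $a,a+1,\dots,b$. It is $1$ for $d=0$, and it is $0$ for $d<0$ or $d>b-a+1$. These rules also apply to the empty range $b=a-1$.

\begin{definition}
The \defterm{cut set} of an ordered chain forest $\F=\sB_1\cdots\sB_k$ of $[s]$ is
\[
S=\{s-|\sB_1|-\cdots-|\sB_j|:\ 0\le j\le k\}.
\]
Let $W_S(z)=\sum z^{\wt(\F)}$, summed over the naturally ordered chain forests with cut set $S$. The empty forest gives $W_{\{0\}}=1$.
\end{definition}

The cut set records the sequence of block sizes. It can be any $(k+1)$-subset of $\{0,\dots,s\}$ containing $0$ and $s$, and for $0\le\ell\le s-1$ we have
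\begin{equation}\label{eq:gamma}
\gamma(\F,\ell)=|S\cap\{0,\dots,s-\ell-1\}|.
\end{equation}

\begin{example}\label{ex:forest}
The forest $\F=[2,5][3][4,1,6]$ is naturally ordered. It has weight $1$ and cut set $\{0,3,4,6\}$, and $\gamma(\F,2)=2$.
\end{example}

For a finite nonempty set $S$ of nonnegative integers, put
\[
D_S(z)=\sum_{i\in S}\frac{z^i}{\prod_{c\in S\setminus\{i\}}(c-i)}.
\]
Writing $S-e=\{c-e:c\in S\}$, we have $D_S=z^eD_{S-e}$ for $0\le e\le\min S$. If $S\subseteq\{0,\dots,s\}$ has complement $J=\{0,\dots,s\}\setminus S$, then
\begin{equation}\label{eq:complement}
s!\,D_S(z)=\sum_{i=0}^s(-1)^i\binom{s}{i}z^i\prod_{c\in J}(c-i).
\end{equation}
Indeed, the terms with $i\in J$ vanish, and the product of $c-i$ over all $c\in\{0,\dots,s\}\setminus\{i\}$ is $(-1)^i\,i!\,(s-i)!$.

\subsection{Caps and Bernstein functions}

Write $\bx(A)=\sum_{i\in A}x_i$. Edmonds \cite{Edmonds} showed that a matroid $M$ of rank $r$ on $[n]$, with rank function $\rk$, has
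\begin{equation}\label{eq:edmonds}
\Po_M=\{\bx\in\Delta_{r,n}:\ \bx(A)\le\rk(A)\text{ for all }A\subseteq[n]\}.
\end{equation}

\begin{definition}
Let $1\le r\le s<n$, and let $H$ be an $s$-subset of $[n]$. The \defterm{cap} of $\Delta_{r,n}$ at $H$ is
\[
K_H=\{\bx\in\Delta_{r,n}:\ \bx(H)>r-1\}.
\]
For a positive integer $t$, put $N_{r,s,n}(t)=|tK_H\cap\Z^n|$. By symmetry we may take $H=[s]$, so
\[
N_{r,s,n}(t)=\bigl|\{\bx\in\{0,\dots,t\}^n:\ x_1+\cdots+x_n=rt,\ \ x_{s+1}+\cdots+x_n<t\}\bigr|.
\]
\end{definition}

\begin{definition}
Fix a positive integer $t$. The \defterm{Bernstein polynomials} of degree $t-1$ are
\[
p_j(u)=\binom{t-1}{j}u^j(1-u)^{t-1-j},\qquad 0\le j\le t-1.
\]
Given an integer $y$, write $y=ht+j$ with $h\in\Z$ and $0\le j\le t-1$. The \defterm{Bernstein function} $\beta_y:\R\to\R$ is given by $\beta_y(v)=p_j(v-h)$ for $v\in[h,h+1)$, and $\beta_y(v)=0$ otherwise.
\end{definition}

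Let $\chi$ be the indicator function of $[0,1)$. The $p_j$ sum to $1$, and $p_j(0)$ is $1$ for $j=0$ and $0$ otherwise. Hence, for all integers $y$ and $r$,
\begin{equation}\label{eq:beta}
\chi=\beta_0+\cdots+\beta_{t-1},\qquad
\chi\cdot\beta_y=\begin{cases}\beta_y&\text{if }0\le y<t,\\0&\text{otherwise,}\end{cases}\qquad
\beta_y(r)=\begin{cases}1&\text{if }y=rt,\\0&\text{otherwise.}\end{cases}
\end{equation}

\section{A rotation of ordered chain forests}\label{sec:rotation}

The \defterm{rotation} of an ordered chain forest of $[s]$ is obtained by changing the entry $1$ to $s$ and lowering every other entry by one. For instance, the forest of Example~\ref{ex:forest} rotates to $[1,4][2][3,6,5]$, which has weight $0$.

\begin{proposition}\label{prop:shape}
If $S$ is a set of $k+1$ integers with minimum $0$ and maximum $s$, then
\[
(1-z)^k\,W_S(z)=s!\,D_S(z).
\]
\end{proposition}

\begin{proof}
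We use induction on $k$. For $k=0$ both sides equal $1$. Let $k\ge1$, and consider the naturally ordered chain forests with cut set $S$. Let $X$ be the weight enumerator of those in which $1$ is a leader, and $Y$ that of those in which $s$ is a leader.

Rotation preserves the relative order of all entries other than $1$. So if $1$ is not a leader, the forest stays naturally ordered, and its weight drops by exactly one because the smallest entry becomes the largest. Likewise, the inverse rotation keeps a forest naturally ordered when $s$ is not a leader. Rotation is therefore a bijection from the forests in which $1$ is not a leader to those in which $s$ is not a leader, and $W_S-X=z(W_S-Y)$. That is,
\[
(1-z)W_S=X-zY.
\]

Let $a$ and $b$ be the sizes of the first and the last block. If $1$ is a leader, it leads the first block, which then has weight $0$. If $s$ is a leader, it leads the last block, which then has weight $b-1$. In either case the other entries of that block are arbitrary, and the remaining blocks form, after an order-preserving relabeling, an arbitrary naturally ordered forest with the remaining block sizes. Thus
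\[
X=\frac{(s-1)!}{(s-a)!}\,W_{S\setminus\{s\}},\qquad
Y=\frac{(s-1)!}{(s-b)!}\,z^{b-1}\,W_{(S\setminus\{0\})-b}.
\]
These two cut sets have maxima $s-a$ and $s-b$. The induction hypothesis and the relation $z^bD_{(S\setminus\{0\})-b}=D_{S\setminus\{0\}}$ now give
\begin{align*}
(1-z)^kW_S&=(s-1)!\,\bigl(D_{S\setminus\{s\}}-D_{S\setminus\{0\}}\bigr)\\
&=(s-1)!\sum_{i\in S}\frac{(s-i)-(0-i)}{\prod_{c\in S\setminus\{i\}}(c-i)}\,z^i=s!\,D_S.\qedhere
\end{align*}
\end{proof}

\begin{example}
The naturally ordered forests with cut set $S=\{0,1,3\}$ are $[1,2][3]$, $[1,3][2]$, and $[2,1][3]$. So $W_S=2+z$, and $(1-z)^2(2+z)=2-3z+z^3=3!\,D_S$.
\end{example}

It remains to sum over cut sets.

\begin{repforest}
For all integers $q\ge0$, $1\le m\le k\le s$, and $0\le\ell\le s-1$,
\[
|\CF(q,s,k,\ell,m)|=\sum_{i=0}^q(-1)^i\binom{s}{i}\Pi^{s-\ell-m}_{-i+1,s-1-\ell-i}\,\Pi^{\ell-(k-m)}_{s-\ell-i,s-1-i}\binom{k-1+q-i}{k-1}.
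\]
\end{repforest}

\begin{proof}
Let $S$ be a cut set with $k+1$ elements and maximum $s$, and let $J=\{0,\dots,s\}\setminus S$. By Proposition~\ref{prop:shape} and \eqref{eq:complement}, the coefficient of $z^q$ in $W_S=s!\,D_S/(1-z)^k$ is
\begin{equation}\label{eq:refined}
\sum_{i=0}^q(-1)^i\binom{s}{i}\binom{k-1+q-i}{k-1}\prod_{c\in J}(c-i).
\end{equation}
By \eqref{eq:gamma}, a forest of $[s]$ has $k$ blocks and $\gamma(\F,\ell)=m$ exactly when the complement $J$ of its cut set consists of $s-\ell-m$ elements of $\{1,\dots,s-\ell-1\}$ and $\ell-(k-m)$ elements of $\{s-\ell,\dots,s-1\}$. Summing $\prod_{c\in J}(c-i)$ over all such $J$ gives the product of the two $\Pi$ factors in the statement.
\end{proof}

\section{Ehrhart positivity of panhandle matroids}\label{sec:panhandle}

Consider the functions $f:\R\to\R$ that agree with a polynomial on each interval $[h,h+1)$, $h\in\Z$. Writing $u=v-\lfloor v\rfloor$, we define two linear operators on this space by
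\[
(L_0f)(v)=(1-u)f(v)+uf(v-1),\qquad (L_1f)(v)=\int_{v-1}^vf(w)\,dw.
\]
Neither operator involves $t$, and both send nonnegative functions to nonnegative functions. The next lemma says that $L_0+tL_1$ adds one coordinate from $\{0,\dots,t\}$ to a running sum. Identity \eqref{eq:tail} in its proof is a form of the classical relation between binomial tails and incomplete beta integrals; compare the Bernstein transfer for fences in \cite{Huang}.

\begin{lemma}\label{lem:step}
Let $t$ be a positive integer and let $L=L_0+tL_1$. For every integer $y$,
\[
L\beta_y=\beta_y+\beta_{y+1}+\cdots+\beta_{y+t}.
\]
\end{lemma}

\begin{proof}
Since $L$ commutes with integer translations and $\beta_{y+t}(v)=\beta_y(v-1)$, we may assume that $y=j\in\{0,\dots,t-1\}$. Both sides then vanish outside $[0,2)$. At $v=u$ and at $v=1+u$, where $0\le u<1$, the claim reads, respectively,
\begin{align}
(1-u)\,p_j(u)+t\int_0^up_j(w)\,dw&=\sum_{i\ge j}p_i(u),\label{eq:tail}\\
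u\,p_j(u)+t\int_u^1p_j(w)\,dw&=\sum_{i\le j}p_i(u).\notag
\end{align}
These two polynomial identities are exchanged by the symmetry $p_j(1-u)=p_{t-1-j}(u)$, so it suffices to prove \eqref{eq:tail}.

Choose $t$ independent uniform random points in $[0,1]$. The right side of \eqref{eq:tail} is the probability that at least $j$ of the first $t-1$ points lie below $u$. This event is the disjoint union of two others.
\begin{itemize}
\item Exactly $j$ of the first $t-1$ points lie below $u$, and the last point does not. This has probability $(1-u)p_j(u)$.
\item The $(j+1)$st smallest of all $t$ points lies below $u$. There are $t$ choices for which point this is, and if it lies at $w$, then exactly $j$ of the others lie below it with probability $p_j(w)$. So this event has probability $t\int_0^up_j(w)\,dw$.\qedhere
\end{itemize}
\end{proof}

\begin{proposition}\label{prop:cap}
For $1\le r\le s<n$ and every positive integer $t$,
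\begin{equation}\label{eq:cap}
N_{r,s,n}(t)=\Bigl((L_0+tL_1)^{s}\bigl(\chi\cdot(L_0+tL_1)^{n-s-1}\chi\bigr)\Bigr)(r).
\end{equation}
Consequently, $N_{r,s,n}(t)$ is a polynomial in $t$ with nonnegative coefficients.
\end{proposition}

\begin{proof}
We use the three facts in \eqref{eq:beta} in turn. By the first and Lemma~\ref{lem:step},
\[
L^{n-s-1}\chi=\sum\beta_{x_{s+1}+\cdots+x_n},
\]
summed over all $x_{s+1},\dots,x_n\in\{0,\dots,t\}$ with $x_n<t$. Multiplying by $\chi$ keeps exactly the terms with $x_{s+1}+\cdots+x_n<t$, a condition that already implies $x_n<t$. Applying $L^s$ then gives $\sum\beta_{x_1+\cdots+x_n}$, summed over all $\bx\in\{0,\dots,t\}^n$ satisfying this condition. Evaluating at $r$ counts the terms with $x_1+\cdots+x_n=rt$. This proves \eqref{eq:cap}.

Now expand the right side of \eqref{eq:cap} in powers of $t$. Each coefficient is a sum of values at $r$ of functions built from $\chi$ by applying $L_0$, applying $L_1$, and multiplying by $\chi$. All such functions are nonnegative and independent of $t$.
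\end{proof}

\begin{example}
Take $r=s=2$ and $n=4$. The function $f=\chi\cdot L\chi$ equals $1-u+tu$ at $u\in[0,1)$, and $(Lf)(1+u)=uf(u)+t\int_u^1f(w)\,dw$. Since $(Lf)(2)=0$,
\[
N_{2,2,4}(t)=t\int_0^1(Lf)(1+u)\,du=t(1+t)\int_0^1uf(u)\,du=\frac{t(t+1)(2t+1)}{6}.
\]
This is $1^2+\cdots+t^2$, as expected: the cap is a square pyramid with its base removed.
\end{example}

\begin{reppan}
For $1\le r\le s<n$, the matroid $\Pan_{r,s,n}$ is Ehrhart positive. Indeed, the coefficients of $1,t,\dots,t^{n-1}$ in its Ehrhart polynomial are strictly positive.
\end{reppan}

\begin{proof}
The rank function of $\Pan_{r,s,n}$ is $\rk(A)=\min\{r,\,|A|,\,|A\cap[s]|+1\}$. So by \eqref{eq:edmonds}, its polytope is the part of $\Delta_{r,n}$ where $x_{s+1}+\cdots+x_n\le1$. Separating strict inequality from equality gives
\begin{equation}\label{eq:split}
\ehr_{\Pan_{r,s,n}}(t)=N_{r,s,n}(t)+\binom{t+n-s-1}{n-s-1}\ehr_{U_{r-1,s}}(t).
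\end{equation}

We use induction on $r$. For $r=1$ the polytope is a simplex with Ehrhart polynomial $\binom{t+n-1}{n-1}$. For $r\ge2$, the induction hypothesis applies to $U_{r-1,s}=\Pan_{r-1,s-1,s}$. The last term of \eqref{eq:split} therefore has positive coefficients in degrees $0,\dots,n-2$, and by Proposition~\ref{prop:cap} so does the left side. Finally, the polytope has dimension $n-1$, since it contains the nonempty relatively open subset $K_{[s]}$ of $\Delta_{r,n}$. So the coefficient of $t^{n-1}$ is the leading one, and it is positive.
\end{proof}

\begin{remark}
The last term of \eqref{eq:split} is the Ehrhart polynomial of $\Delta_{r-1,s}\times\Delta_{1,n-s}$. Proposition~\ref{prop:cap} thus shows that this polynomial is a coefficient-wise lower bound for $\ehr_{\Pan_{r,s,n}}(t)$, which is the sharper form of Theorem~\ref{thm:pan} given in \cite[Section 5]{DMV}.
\end{remark}

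\section{The Ehrhart-coefficient upper bound for paving matroids}\label{sec:paving}

As in \cite{Hanely}, the polytope of a paving matroid is a hypersimplex with disjoint caps removed. We include the short verification, after which Proposition~\ref{prop:cap} gives the bound.

\begin{reppaving}
Every paving matroid $M$ of rank $r$ on $[n]$ satisfies $\ehr_M(t)\preceq\ehr_{U_{r,n}}(t)$.
\end{reppaving}

\begin{proof}
We may assume $r\ge1$. Let $\mathcal H$ be the set of hyperplanes (flats of rank $r-1$) of $M$ with at least $r$ elements. Since $M$ is paving, every dependent set has at least $r$ elements and rank at least $r-1$.

By \eqref{eq:edmonds}, each cap $K_H$ with $H\in\mathcal H$ is disjoint from $\Po_M$. Conversely, let $\bx\in\Delta_{r,n}\setminus\Po_M$. Then $\rk(A)<\bx(A)\le\min\{|A|,r\}$ for some $A$, so $A$ is dependent and has rank $r-1$. Its closure $H$ lies in $\mathcal H$, and $\bx(H)\ge\bx(A)>r-1$, so $\bx\in K_H$.

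If $H,H'\in\mathcal H$ are distinct, then $H\cap H'$ has rank at most $r-2$, so it is independent and has at most $r-2$ elements. Hence every $\bx\in\Delta_{r,n}$ satisfies
\[
\bx(H)+\bx(H')=\bx(H\cup H')+\bx(H\cap H')\le 2r-2,
\]
and $K_H\cap K_{H'}$ is empty. Therefore
\[
\ehr_{U_{r,n}}(t)-\ehr_M(t)=\sum_{H\in\mathcal H}N_{r,|H|,n}(t),
\]
which has nonnegative coefficients by Proposition~\ref{prop:cap}.
\end{proof}

The three theorems of the introduction are now proved. We close with the other two results of \cite[Section 5]{DMV}.

A hyperplane $H$ of a matroid $M$ of rank $r$ is \defterm{stressed} when all its $r$-subsets are circuits. Adding these subsets to the bases of $M$ gives the bases of a matroid $\Rel_H(M)$, the \defterm{relaxation} of $M$ at $H$ \cite[Theorem 1.2]{FNV}.

\begin{corollary}
If $H$ is a stressed hyperplane of $M$ with $|H|\ge r$, then $\ehr_M(t)\preceq\ehr_{\Rel_H(M)}(t)$. In particular, relaxing $H$ preserves Ehrhart positivity.
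\end{corollary}

\begin{proof}
Let $M'=\Rel_H(M)$. By Proposition~\ref{prop:cap}, it suffices to show that $\Po_{M'}\setminus\Po_M=K_H$. In $M$, every $(r-1)$-subset of $H$ is independent and spans $H$. So every $r$-set with at most one element outside $H$ is a basis of $M'$. Thus $\Po_{M'}$ contains the corresponding panhandle polytope, and with it $K_H$. By \eqref{eq:edmonds}, $K_H$ is disjoint from $\Po_M$.

Conversely, if $\bx\in\Po_{M'}\setminus\Po_M$, then $\rk_M(A)<\bx(A)\le\rk_{M'}(A)$ for some $A$. So $A$ contains a set that is independent in $M'$ but not in $M$, and such a set is an $r$-subset of $H$. As $\rk_M(A)<r$, it follows that $\rk_M(A)=r-1$ and $A\subseteq H$. Hence $\bx\in K_H$.
\end{proof}

In \cite{DMV}, Theorem~\ref{thm:paving} is derived from an enumeration of the following forests. We did not need that enumeration above, but it too follows from Proposition~\ref{prop:shape}.

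\begin{definition}
The set $\CF^1(q+1,s+1,k+1,\ell,m+1)$ consists of the ordered chain forests $\F=\sB_1\cdots\sB_k\sC$ of $[s+1]$ such that
\begin{enumerate}
\item the leader of $\sC$ is $1$, and the leaders of $\sB_1,\dots,\sB_k$ increase;
\item $\wt(\sB_1)+\cdots+\wt(\sB_k)+|\sC|-1=q$;
\item $|\sB_1|+\cdots+|\sB_{k-m+1}|=\ell+1$.
\end{enumerate}
The last condition says that block number $k-m+2$ starts in position $\ell+2$, and it forces $\gamma(\F,\ell)=m+1$.
\end{definition}

\begin{theorem}[\cite{DMV}]\label{thm:companion}
For all integers $q\ge0$, $1\le m\le k\le s$, and $0\le\ell\le s-1$,
\[
|\CF^1(q+1,s+1,k+1,\ell,m+1)|=\sum_{i=0}^q(-1)^i\binom{s}{i}\Pi^{s-\ell-m}_{-i,s-\ell-2-i}\,\Pi^{\ell-(k-m)}_{s-\ell-i,s-1-i}\binom{k-1+q-i}{k-1}.
\]
\end{theorem}

\begin{proof}
Group the forests satisfying the first condition by $S=\{s-|\sB_1|-\cdots-|\sB_j|:0\le j\le k\}$. This is an arbitrary $(k+1)$-subset of $\{0,\dots,s\}$ containing $s$, and its minimum is $e=|\sC|-1$. There are $s!/(s-e)!$ ways to fill $\sC$, and the other blocks form, after relabeling, a naturally ordered forest with cut set $S-e$. By Proposition~\ref{prop:shape}, the statistic in the second condition has generating function
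\[
\frac{s!}{(s-e)!}\,z^e\,W_{S-e}=\frac{s!\,D_S}{(1-z)^k}
\]
on this group. By \eqref{eq:complement}, the coefficient of $z^q$ is again \eqref{eq:refined}, with $J=\{0,\dots,s\}\setminus S$.

The third condition says that $s-\ell-1$ is the $m$th smallest element of $S$. Equivalently, $J$ consists of $s-\ell-m$ elements of $\{0,\dots,s-\ell-2\}$ and $\ell-(k-m)$ elements of $\{s-\ell,\dots,s-1\}$. Summing \eqref{eq:refined} over these $J$ gives the formula.
\end{proof}

\end{document}
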